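\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{The Ihara-Serre bound via one value of the real Weil polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ihara's bound on the number of points of a curve over a finite field was
recently sharpened by Hallouin, Moustrou and Perret, who attach a bound to
each matrix in a family of positive definite matrices and then optimise over
part of this family. We give a direct proof of their theorem. The bound comes
from the fact that a monic integer polynomial cannot be too small at a
half-integer, and its optimality from comparing two affine functions at the
ends of an interval. The argument also shows that their matrix is optimal in
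the whole family.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X$ be a smooth, projective, absolutely irreducible curve of genus
$g\geq 1$ over the finite field $\F_q$. We are interested in how many rational
points $X$ can have. The starting point is Weil's estimate \cite{Weil}
\[
\sharp X(\F_q)\leq q+1+2g\sqrt q,
\]
which was sharpened in two independent ways in the early 1980s.

Serre \cite{SerreWS} used an integrality argument to replace $2\sqrt q$ by
$\lfloor 2\sqrt q\rfloor$. Ihara \cite{Ihara} used the inclusion
$X(\F_q)\subset X(\F_{q^2})$ to replace it by
\[
\alpha=\frac{\sqrt{1+8q+4(q^2-q)/g}-1}{2},
\]
which is smaller than $2\sqrt q$ as soon as $g>\sqrt q(\sqrt q-1)/2$. Further
extensions of $\F_q$ lead to Oesterl\'e's bounds \cite[Chapter~VI]{SerreRP}.
Hallouin and Perret \cite{HP19} arranged these in a hierarchy of semi-definite
programs, where Weil's bound has order~$1$ and Ihara's has order~$2$.

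In \cite[Theorem~2.5]{HMP}, Hallouin, Moustrou and Perret brought Serre's idea
into the order~$2$ of this hierarchy, and obtained the
\emph{Ihara-Serre bound}
\begin{equation}\label{eq:IS}
\sharp X(\F_q)\leq q+1+g\alpha
-g\,\frac{(\alpha-\lfloor\alpha\rfloor)(\lceil\alpha\rceil-\alpha)}
{2\lceil\alpha\rceil}.
\end{equation}
They first establish a family of bounds indexed by positive definite
$2\times2$ matrices, and their theorem identifies \eqref{eq:IS} as the best one
given by a matrix with upper left entry~$1$. We know of no other proof.

The purpose of this note is to prove both assertions, the inequality and its
optimality, more simply (Theorem~\ref{thm:main}). The inequality needs no
matrices: it follows from the parity of a single integer. The optimality needs
no case analysis: it only has to be checked at integer values of $\alpha$,
where it is immediate. This check works for any upper left entry, and so
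confirms the suggestion made in \cite[Section~3.2]{HMP} that nothing is lost by
taking that entry equal to~$1$.

Section~\ref{sec:background} fixes notation and recalls the arguments of Ihara
and Serre. Section~\ref{sec:proof} contains the proof, followed by a comparison
with earlier work. Section~\ref{sec:limits} is a complement, showing that the
same ingredients cannot give more.

\section{Ihara's constraint and Serre's trick}\label{sec:background}

The only result on curves that we quote is Weil's theorem \cite{Weil}: there
are complex numbers $\omega_1,\dots,\omega_g$ of modulus $\sqrt q$ such that
$L(T)=\prod_{j}(1-\omega_jT)(1-\overline{\omega_j}T)$ has integer coefficients
and, for all $n\geq1$,
\[
N_n:=\sharp X(\F_{q^n})=q^n+1-\sum_{j=1}^g(\omega_j^n+\overline{\omega_j}^n).
\]
We work with the real numbers $x_j=-(\omega_j+\overline{\omega_j})$ and their
mean $\mu=\frac1g\sum_jx_j$. Thus
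\[
N_1=q+1+g\mu,\qquad N_2=q^2+1+2qg-\sum_{j=1}^gx_j^2,
\]
and the problem is to bound $\mu$ from above.

\subsection{Ihara's constraint}

The inequality $N_1\leq N_2$ reads
\begin{equation}\label{eq:Ihara}
\frac1g\sum_{j=1}^g(x_j^2+x_j)\leq c,
\qquad\text{where}\quad c=2q+\frac{q^2-q}{g}=\alpha(\alpha+1).
\end{equation}
Since $\mu^2\leq\frac1g\sum_jx_j^2$, it implies $\mu\leq\alpha$, which is
Ihara's bound. The \emph{Ihara trace} of \cite{HMP} is $t_I=-g\alpha$.

\subsection{Serre's trick}\label{sec:Serre}

Up to the sign of its roots, the real Weil polynomial of $X$ is
\[
h(T)=\prod_{j=1}^g(T-x_j)=\sum_{i=0}^g(-1)^ie_iT^{g-i}.
\]
As is well known, it has integer coefficients. Indeed
\[
L(T)=\prod_{j=1}^g(1+x_jT+qT^2)=\sum_{i=0}^ge_iT^i(1+qT^2)^{g-i},
\]
so each $e_i$ differs from a coefficient of $L$ by an integer combination of
the preceding ones.

Serre's bound uses the value of $h$ at $m+1$, where
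$m=\lfloor2\sqrt q\rfloor$. This is an integer, and a product of the positive
numbers $m+1-x_j$. The arithmetic-geometric mean inequality gives
$m+1-\mu\geq h(m+1)^{1/g}\geq1$, that is, $\mu\leq m$.

\section{Proof of the Ihara-Serre bound}\label{sec:proof}

\subsection{Serre's trick at a half-integer}

To refine Ihara's bound we evaluate $h$ near $\alpha$. An integer there might
be a root of $h$, but a half-integer never is.

\begin{lemma}\label{lem:half}
For every integer $k$,
\[
\frac1g\sum_{j=1}^g\left(x_j-k-\tfrac12\right)^2\geq\frac14.
\]
\end{lemma}

\begin{proof}
As $h$ is monic with integer coefficients, $2^gh(k+\frac12)$ is an odd integer,
so $|h(k+\frac12)|\geq2^{-g}$. By the arithmetic-geometric mean inequality, the
left hand side is at least $|h(k+\frac12)|^{2/g}\geq\frac14$.
\end{proof}

\subsection{The bound and its optimality}

To state the optimality, call a matrix
$A=\left(\begin{smallmatrix}d&a\\a&b\end{smallmatrix}\right)$
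\emph{admissible} if it is positive definite and $d$, $2a$, $b$ are nonnegative
integers. The upper bound on $N_1$ that \cite[Theorem~2.4]{HMP} attaches to $A$
is the number
\[
B(A)=q+1-\frac{g(1-2qd-b)-d(q^2-q)}{d+2a}.
\]
We take this formula as a definition, and do not assume that $N_1\leq B(A)$. It
can be rewritten as
\[
B(A)=q+1+g\,\ell_A(c),\qquad\text{where}\quad \ell_A(u)=\frac{du+b-1}{d+2a}.
\]

The following statement contains \cite[Theorem~2.5]{HMP}, where it is assumed
that $g\geq\sqrt q(\sqrt q-1)/2$ and, in (ii), that $d=1$.

\begin{theorem}\label{thm:main}
Let $X$ be a smooth, projective, absolutely irreducible curve of genus $g\geq1$
over $\F_q$, and set
\[
A_0=\begin{pmatrix}1&a_0\\a_0&\lfloor a_0^2\rfloor+1\end{pmatrix},
\qquad\text{where}\quad a_0=\lfloor\alpha\rfloor+\frac12.
\]
Then $A_0$ is admissible, and the following hold.
\begin{itemize}
\item[(i)] We have $\sharp X(\F_q)\leq B(A_0)$, and the gain over Ihara's bound
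is
\[
(q+1+g\alpha)-B(A_0)
=g\,\frac{(\alpha-\lfloor\alpha\rfloor)(\lceil\alpha\rceil-\alpha)}
{2\lceil\alpha\rceil}.
\]
\item[(ii)] We have $B(A_0)\leq B(A)$ for every admissible matrix $A$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $k=\lfloor\alpha\rfloor\geq0$. Then $\lfloor a_0^2\rfloor=k(k+1)$, so $A_0$
has determinant $3/4$, is admissible, and
\[
\ell_{A_0}(u)=\frac{u+k(k+1)}{2(k+1)}.
\]

(i) Expanding the square in Lemma~\ref{lem:half} and using \eqref{eq:Ihara}, we
get
\begin{equation}\label{eq:chain}
2(k+1)\mu-k(k+1)\leq\frac1g\sum_{j=1}^g(x_j^2+x_j)\leq c.
\end{equation}
Hence $\mu\leq\ell_{A_0}(c)$, that is, $N_1\leq B(A_0)$. Since
$c=\alpha(\alpha+1)$, the gain is
\[
g\bigl(\alpha-\ell_{A_0}(c)\bigr)=g\,\frac{(\alpha-k)(k+1-\alpha)}{2(k+1)}.
\]
This is the stated expression, because $k+1=\lceil\alpha\rceil$ unless
$\alpha=k$, when both vanish.

(ii) For any integer $n$, the number $dn^2-2an+b$ is an integer, and it is
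positive because $A$ is positive definite. Therefore
\begin{equation}\label{eq:ends}
\ell_A\bigl(n(n+1)\bigr)=n+\frac{dn^2-2an+b-1}{d+2a}\geq n.
\end{equation}
On the other hand $\ell_{A_0}(n(n+1))=n$ for $n=k$ and for $n=k+1$. So the
affine function $\ell_A-\ell_{A_0}$ is nonnegative at both ends of the interval
$[k(k+1),(k+1)(k+2)]$, and hence at $c=\alpha(\alpha+1)$, which lies in this
interval.
\end{proof}

\subsection{Comparison with previous arguments}

\subsubsection{What is borrowed}
The constraint \eqref{eq:Ihara} is Ihara's. Aubry, Herbaut and Monaldi
\cite{AHM} read the other half of his argument as the nonnegativity of a
variance, and Lemma~\ref{lem:half} is an arithmetic substitute for that half.
Applying the arithmetic-geometric mean inequality to a nonzero integer is
Serre's device. Our integer is, up to sign, the resultant of $h$ and
$2T-(2k+1)$, and resultants are used in this way in Smyth's work on mean values
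of algebraic integers \cite{Smyth}. The idea of combining the arguments of
Ihara and Serre, and the value $a_0$, are due to \cite{HMP}. The inequality of
Lemma~\ref{lem:half} is also implicit there, where it arises from the positive
polynomial $(T-k-\frac12)^2+\frac34$.

\subsubsection{What is no longer needed}
In \cite{HMP}, Serre's argument is first extended, using the Galois action on
the $\omega_j$, to general affine inequalities with integer coefficients. Such
inequalities are produced by splitting a block of a Gram matrix on $X\times X$
into matrices of rank one, and pairing these with $A$. This gives
$N_1\leq B(A)$ for all admissible $A$. Then $B(A)$ is minimised for $d=1$, by
eliminating $b$, separating two cases according to the parity of $2a$, and
studying the sign of the gain in each.

Here Lemma~\ref{lem:half} replaces the construction of the family, and
\eqref{eq:ends} replaces the minimisation. The general inequality
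$N_1\leq B(A)$, on which the proof in \cite{HMP} rests, becomes a corollary of
(i) and (ii).

\subsubsection{The cases of equality}
These can be read off from the proof. First, $N_1=B(A_0)$ exactly when both
inequalities in \eqref{eq:chain} are equalities, that is, when every $x_j$
equals $k$ or $k+1$ and $N_2=N_1$.

Second, suppose that $\alpha\notin\Z$, so that $c$ is interior to the interval
used in (ii). Then $B(A)=B(A_0)$ exactly when \eqref{eq:ends} is an equality for
$n=k$ and $n=k+1$, that is, when
\[
dT^2-2aT+b=d(T-k)(T-k-1)+1.
\]
The minimum of this polynomial is $1-d/4$. So there are exactly three optimal
matrices, with $d=1,2,3$, and $A_0$ is the only one with $d=1$.

\section{Limits of the method at order 2}\label{sec:limits}

Theorem~\ref{thm:main} compares \eqref{eq:IS} only with the bounds $B(A)$. In
fact, any argument that uses only $|x_j|\leq2\sqrt q$, the integrality of $h$
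and $N_1\leq N_2$ gives at best the smaller of Serre's bound and the integer
part of \eqref{eq:IS}. We keep the notation $m=\lfloor2\sqrt q\rfloor$ and
$k=\lfloor\alpha\rfloor$, and put $\beta=\ell_{A_0}(c)\in[k,k+1]$.

\begin{proposition}
Among all families $(x_1,\dots,x_g)$ in $[-2\sqrt q,2\sqrt q]$ that satisfy
\eqref{eq:Ihara} and $\prod_j(T-x_j)\in\Z[T]$, the largest value of $\sum_jx_j$
is $\min(gm,\lfloor g\beta\rfloor)$.
\end{proposition}

\begin{proof}
The sum is an integer. The proofs of $\mu\leq m$ in Section~\ref{sec:Serre} and
of $\mu\leq\beta$ in Theorem~\ref{thm:main} use only the listed properties, so
it suffices to find a family whose sum is $gm$ or $\lfloor g\beta\rfloor$.

If $m\leq k$, then $m(m+1)\leq c$ and we take every $x_j$ equal to $m$. If
$m\geq k+1$, we take $\lfloor g\beta\rfloor-gk$ of the $x_j$ equal to $k+1$ and
the others equal to $k$. Their sum is $\lfloor g\beta\rfloor$, and
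\[
\sum_{j=1}^g(x_j^2+x_j)=2(k+1)\lfloor g\beta\rfloor-gk(k+1)\leq gc.\qedhere
\]
\end{proof}

These families need not come from curves. Excluding them requires further
information, such as the inequalities $N_1\leq N_n$ for $n\geq3$ or the
geometry of Jacobians.

\end{document}
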